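\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hit}{\operatorname{Hit}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
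\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}
\title[Hitchin components of 2-orbifolds]{Hitchin components of 2-orbifolds are symplectic vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Or$ be a compact oriented 2-orbifold with $\chi(\Or)<0$ and let $G$ be an adjoint split real simple Lie group. We prove that the $G$-Hitchin component of $\Or$, with any prescribed hyperbolic boundary holonomy, is symplectomorphic to the standard $\R^{2N}$. We also construct global Darboux coordinates of Fenchel-Nielsen type for every splitting of $\Or$. Choi and Jung obtained global Darboux coordinates for closed orbifolds and $G=\PSL_3(\R)$, and left the case of $\PSL_n(\R)$ open. Along the way we show that, for a closed orbifold and any adjoint semisimple group, a component of good representations has global Darboux coordinates if and only if it is contractible.
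\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
Let $\Or$ be a compact oriented 2-orbifold with $\chi(\Or)<0$ and let $G$ be an adjoint split real simple group, for instance $\PGL_n(\R)$. The Hitchin component $\Hit(\Or,G)$ is a cell, by Hitchin \cite{Hit92} for closed surfaces and by Alessandrini-Lee-Schaffhauser \cite{ALS} for orbifolds. Once the boundary holonomy is fixed, it carries the Atiyah-Bott-Goldman symplectic form \cite{Gol84,Hue,GHJW,CJ}. In this paper we determine the resulting symplectic manifold.

For $G=\PGL_2(\R)$ the model is Wolpert's formula $\omega=\sum\der\ell_i\wedge\der\theta_i$ \cite{Wol}. For closed surfaces, global Darboux coordinates were found by Choi-Jung-Kim \cite{CJK} for $\PSL_3(\R)$, following H.~C.~Kim \cite{Kim}, and by Sun-Wienhard-Zhang \cite{SWZ} and Sun-Zhang \cite{SZ} for $\PGL_n(\R)$. Bonahon-S\"ozen-Zeybek \cite{BSZ} computed the form for $\PGL_n(\R)$ in global coordinates in which its coefficients are constant. For surfaces with boundary there are the log-canonical Poisson structures of Fock-Goncharov \cite{FG} and Goncharov-Shen \cite{GS}. Their relation with Goldman's structure in type $A$ is established in \cite{Sun,BK}.

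In the presence of cone points, the closest result is due to Choi-Jung \cite{CJ}. For closed $\Or$ they construct global Darboux coordinates on $\Hit(\Or,\PSL_3(\R))$, which is the deformation space of convex projective structures \cite{CG}. They raise the problem of extending this to $\PSL_n(\R)$, and they identify the missing ingredient as symplectic coordinates for the elementary orbifolds. For $n=3$ these come from projective geometry and a computer calculation.

We solve this problem for all split groups and all compact oriented orbifolds. Moreover our Darboux chart maps \emph{onto} $\R^{2N}$, so that the dimension is the only symplectic invariant of a Hitchin component.

\subsection{Statement of results}
Put $\Gamma=\pi_1^{\operatorname{orb}}(\Or)$. We call a representation of $\Gamma$ \emph{good} if its image has trivial centralizer and lies in no proper parabolic subgroup. A \emph{global Darboux coordinate system} on a symplectic manifold is a symplectomorphism onto an open subset of $(\R^{2N},\omega_0)$, where $\omega_0=\sum\der\mathbf p_j\wedge\der\mathbf q_j$.

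Our first theorem is about closed orbifolds. The group need not be split.

\begin{theorem}\label{closed}
Let $\Or$ be a closed oriented 2-orbifold with $\chi(\Or)<0$, and let $G$ be the group of real points of a connected adjoint semisimple algebraic group. Let $\mathcal M$ be a connected component of $\Hom(\Gamma,G)/G$ consisting of good representations. The following are equivalent.
\begin{enumerate}
\item The Atiyah-Bott-Goldman form $\omega^{\Or}$ is exact on $\mathcal M$.
\item $\mathcal M$ has a global Darboux coordinate system.
\item $\mathcal M$ is contractible.
\item $(\mathcal M,\omega^{\Or})$ is symplectomorphic to $(\R^{2N},\omega_0)$.
\end{enumerate}
\end{theorem}

The proof uses Hitchin's circle action \cite{Hit87} and a variant of a linearization result of Karshon-Tolman \cite[Proposition 2.8]{KT}.

Now let $G$ be split and simple, with Cartan subspace $\fa$ and open Weyl chamber $\fa^+$. An element $g$ is \emph{hyperbolic} if it is conjugate to $\exp\ell(g)$ for some $\ell(g)\in\fa^+$. If $\Or$ has $b$ boundary components, we obtain a map $\ell_\partial:\Hit(\Or,G)\to(\fa^+)^b$, whose fiber over $\BB$ is denoted by $\Hit^{\BB}(\Or,G)$. Rotating the Higgs field would change $\BB$, so these fibers need a different argument.

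\begin{theorem}\label{bordered}
Let $\Or$ be a compact oriented 2-orbifold with $\chi(\Or)<0$ and with $b>0$ boundary components. There is a diffeomorphism
\[
(\Phi,\ell_\partial):\Hit(\Or,G)\to\R^{2N}\times(\fa^+)^b
\]
such that $\Phi$ restricts to a symplectomorphism $\Hit^{\BB}(\Or,G)\to(\R^{2N},\omega_0)$ for every $\BB\in(\fa^+)^b$.
\end{theorem}

In particular this gives the missing coordinates for elementary orbifolds. To prove it we write $\Or=S/\Sigma$, with $S$ a surface and $\Sigma$ a finite group. In logarithmic Fock-Goncharov coordinates on $S$ the symplectic form is constant, but $\Sigma$ acts nonlinearly. The positivity theorem of Ishibashi-Oya \cite{IO} leads to a proper convex $\Sigma$-invariant function. Producing a fixed point from such a function is Kerckhoff's idea \cite{Ker}, which Ishibashi \cite{Ish} recently carried over to cluster manifolds. See also \cite{Cam,Gup} for minima and convexity of trace and length functions. Our additional step is to average the radial vector field at the fixed point over $\Sigma$. The convex function controls the flow of the average, and this flow linearizes the action globally and symplectically.

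Recall that a \emph{full 1-suborbifold} is an embedded arc joining two cone points of order two. By a \emph{splitting} of $\Or$ we mean a family $\xi_1,\dots,\xi_m$ of disjoint simple closed curves (avoiding the cone points) and full 1-suborbifolds in the interior of $\Or$, which cuts $\Or$ into pieces $\Or_1,\dots,\Or_l$ of negative Euler characteristic. Let $a\mapsto a^*$ be the opposition involution of $\fa$. If $\xi_i$ is a closed curve, orient it, and put $\gamma_i=\xi_i$ and $\fa_i=\fa$. Otherwise let $\gamma_i$ be the boundary of a regular neighborhood of $\xi_i$ and put $\fa_i=\{a\in\fa\,|\,a^*=a\}$. Set $\fa_i^+=\fa_i\cap\fa^+$ and $\ell_i([\rho])=\ell(\rho(\gamma_i))$. Our main theorem is the following.

\begin{theorem}\label{main}
Let $\Or$ be a compact oriented 2-orbifold with $\chi(\Or)<0$ and with $b\ge0$ boundary components. Let $G$ be an adjoint split real simple group and let $\BB\in(\fa^+)^b$.
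\begin{enumerate}
\item $(\Hit^{\BB}(\Or,G),\omega^{\Or})$ is symplectomorphic to $(\R^{2N},\omega_0)$. Given a finite group of orientation preserving automorphisms of $\Or$ that preserves $\BB$, the symplectomorphism can be chosen so that this group acts linearly.
\item For every splitting $\xi_1,\dots,\xi_m$ there is a diffeomorphism
\[
(\mathbf p,\mathbf q,(\ell_i,\theta_i)_{i}):\Hit^{\BB}(\Or,G)\to\R^{2I}\times\prod_{i=1}^m(\fa_i^+\times\fa_i)
\]
such that, with $\langle\cdot,\cdot\rangle$ the Killing form,
\[
\omega^{\Or}=\sum_{j=1}^I\der\mathbf p_j\wedge\der\mathbf q_j+\sum_{i=1}^m\langle\der\ell_i\wedge\der\theta_i\rangle .
\]
Each pair $(\mathbf p_j,\mathbf q_j)$ depends only on the restriction to one of the pieces, and the translations of $\theta_i$ are the twist flows along $\xi_i$.
\end{enumerate}
\end{theorem}

A $\PSL_n(\R)$-Hitchin component maps isomorphically onto the one for $\PGL_n(\R)$, so Theorem \ref{main} covers it. The case $n=3$, $b=0$ recovers \cite[Theorem 1.4]{CJ}. Our coordinates are obtained by integrating a vector field, and we do not have closed formulas for them.

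\subsection{Organization of the paper}
Section \ref{sec:hitchin} fixes notation for Hitchin components and their symplectic form. In section \ref{sec:liouville} we prove two criteria for a symplectic group action to be globally linear. Section \ref{sec:closed} applies the first criterion to closed orbifolds, and section \ref{sec:bordered} applies the second to orbifolds with boundary. The main theorem is proved in section \ref{sec:main}.

\section{Orbifolds and their Hitchin components}\label{sec:hitchin}
In this section we recall the objects in the statements. We refer to \cite{CJ,ALS} for background. Except in section \ref{sec:closed}, $G$ is the group of real points of the adjoint group of a split real simple Lie algebra $\fg$.

\begin{notation}
We write $\Or=S/\Sigma$, where $S\to\Or$ is a finite regular covering by a compact connected oriented surface. Thus $\Gamma'=\pi_1(S)$ is normal in $\Gamma$ and $\Sigma=\Gamma/\Gamma'$.
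\end{notation}

\subsection{Hitchin components}
Let $A=\exp\fa$ and let $B^\pm=MAU^\pm$ be the opposite Borel subgroups determined by $\fa^+$, where $M$ is finite and $U^\pm$ is unipotent. Let $\pi:B^\pm\to\fa$ be the logarithm of the $A$-component, which is a homomorphism. Let $F^\pm$ be the point of the flag manifold $\mathcal F=G/B^+$ fixed by $B^\pm$. Hyperbolic elements form an open subset of $G$, on which $\ell$ and the attracting flag are smooth functions. The attracting flag of an element of $\exp\fa^+$ is $F^+$, and $\ell(g^{-1})=\ell(g)^*$.

A representation $\Gamma\to G$ is \emph{Fuchsian} if it is conjugate to the holonomy of a hyperbolic structure with geodesic boundary, composed with the principal homomorphism $\PSL_2(\R)\to G$.

\begin{definition}
$\Hit(\Or,G)$ is the set of conjugacy classes of representations that can be joined to a Fuchsian one by a path along which all boundary holonomies are hyperbolic.
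\end{definition}

\begin{theorem}[Hitchin \cite{Hit92}, Alessandrini-Lee-Schaffhauser \cite{ALS}]\label{ALS}
If $\Or$ is closed, then $\Hit(\Or,G)$ is a connected component of $\Hom(\Gamma,G)/G$ which consists of good representations and is homeomorphic to an open ball. Restriction to $\Gamma'$ identifies it with the fixed locus $\Hit(S,G)^\Sigma$.
\end{theorem}

The corresponding facts for orbifolds with boundary will be proved in section \ref{sec:bordered}.

\subsection{The symplectic form}
This subsection also applies to the groups of Theorem \ref{closed}. The following lemma is standard; compare \cite{JM}.

\begin{lemma}\label{properconj}
Suppose that $\rho_k\to\rho$, that $g_k\rho_kg_k^{-1}$ converges, and that the image of $\rho$ lies in no proper parabolic subgroup. Then $(g_k)$ is bounded.
\end{lemma}
\begin{proof}
Suppose not. By the Cartan decomposition we may assume that $g_k=\exp a_k$ with $|a_k|\to\infty$ and $a_k/|a_k|\to a$. Then for each $c$, $\Ad\rho$ preserves the sum of the eigenspaces of $\ad a$ with eigenvalue at most $c$. The stabilizer of this filtration is a proper parabolic subgroup.
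\end{proof}

The classes of good representations form a manifold whose tangent space is $H^1(\Gamma;\fg_\rho)=H^1(S;\fg_\rho)^\Sigma$. Fixing the conjugacy classes of the boundary holonomies gives a submanifold, whose tangent vectors are the classes that vanish on $\partial S$. Represent two such classes by closed $\fg_\rho$-valued 1-forms $\alpha,\alpha'$ on $S$, and write $\alpha|_{\partial S}=\der s$. The Atiyah-Bott-Goldman form is
\begin{equation}\label{omega}
\omega^{\Or}([\alpha],[\alpha'])=\frac1{|\Sigma|}\left(\int_S\langle\alpha\wedge\alpha'\rangle-\int_{\partial S}\langle s,\alpha'\rangle\right).
\end{equation}
This is the cup product on parabolic cohomology evaluated on the fundamental class of $\Or$, and it is a symplectic form \cite{Gol84,Hue,GHJW}. For $\PSL_n(\R)$ it is a constant multiple of the form in \cite{CJ}.

Our sign convention is that the Hamiltonian vector field $R$ of a function $E$ satisfies $\iota_R\omega=-\der E$.

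\section{Preliminaries on Liouville vector fields}\label{sec:liouville}
In this section we give two linearization criteria. Both produce a vector field to which the following lemma applies. The lemma is a global form of a known argument for Euler-like vector fields \cite{BLM,Mei}.

A vector field $Z$ is \emph{Euler-like at $o$} if $Z(o)=0$ and the linearization of $Z$ at $o$ is the identity.

\begin{lemma}\label{euler}
Let $Z$ be a complete vector field on a symplectic manifold $(\mathcal M,\omega)$ with $\mathcal L_Z\omega=2\omega$. Suppose that $Z$ is Euler-like at $o$ and that every trajectory tends to $o$ in backward time. Then there is a symplectomorphism $\Phi:(\mathcal M,\omega)\to(T_o\mathcal M,\omega_o)$ which is equivariant under all diffeomorphisms preserving $Z$. If the data depend smoothly on parameters, so does $\Phi$.
\end{lemma}
\begin{proof}
Let $\phi_t$ be the flow of $Z$. Take a chart centered at $o$, with values in $T_o\mathcal M$ and with derivative the identity at $o$. We claim that
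\[
\Phi(x)=\lim_{t\to\infty}e^t\phi_{-t}(x)
\]
exists. Write $Z(x)=x+Q(x)$ with $Q(x)=O(|x|^2)$. The vector field $Y_s(x)=s^{-2}Q(sx)$ is smooth in $(s,x)$, also at $s=0$, and vanishes to second order at $x=0$. The maps $\psi_s=s^{-1}\phi_{\log s}$ satisfy $\partial_s\psi_s=Y_s\circ\psi_s$ and $\psi_1=\operatorname{Id}$. Near $o$ they therefore extend smoothly to $s=0$, and $\Phi=\psi_0$ is a local diffeomorphism with derivative the identity at $o$.

Every point flows backward into this neighborhood. So the limit exists everywhere, and $\Phi\circ\phi_t=e^t\Phi$. This identity shows that $\Phi$ is an injective local diffeomorphism. As $Z$ is complete, the image is invariant under all dilations, so $\Phi$ is onto. The form $\Phi_*\omega$ is smooth and homogeneous of degree two, hence constant and equal to $\omega_o$.

A change of chart alters $\phi_{-t}(x)$ by $O(e^{-2t})$. Thus $\Phi$ does not depend on the chart, which gives the equivariance. The last assertion follows from the smooth dependence of $\psi_0$ and $\phi_t$ on parameters.
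\end{proof}

\subsection{Circle actions}
The first criterion is close to \cite[Proposition 2.8]{KT}, with exactness in place of a hypothesis on the fixed points.

\begin{proposition}\label{circle}
Let $(\mathcal M,\omega)$ be a connected exact symplectic manifold with a symplectic action of $S^1\times H$, where $H$ is finite. Suppose that the circle action has a Hamiltonian $E$ which is proper and bounded below. Then $\mathcal M$ is equivariantly symplectomorphic to a symplectic vector space with a linear action.
\end{proposition}
\begin{proof}
Let $R$ generate the circle action and let $\lambda$ be any invariant primitive of $\omega$. Then $0=\mathcal L_R\lambda=\der(\lambda(R))-\der E$, so $\lambda(R)-E$ is constant. Normalize $\min E=0$. Since $R$ vanishes at a minimum, $\lambda(R)=E$. It follows that the fixed set of the circle is exactly $E^{-1}(0)$. Its components are compact exact symplectic manifolds, so they are points by Stokes' theorem.

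Define $Z$ by $\iota_Z\omega=2\lambda$. We may choose $\lambda$ so that $Z$ is Euler-like at each of the finitely many fixed points. Indeed, add an exact form to make $\lambda$ equal to $\frac12\sum(\mathbf p_j\der\mathbf q_j-\mathbf q_j\der\mathbf p_j)$ in a Darboux chart at each of them, and then average over $S^1\times H$. Now
\[
ZE=\omega(Z,R)=2\lambda(R)=2E .
\]
As $E$ is proper, $Z$ is complete and each backward trajectory converges to a point of $E^{-1}(0)$. The basins of these points are open and disjoint, so there is only one point. Apply Lemma \ref{euler}.
\end{proof}

\subsection{Finite groups preserving a convex function}

\begin{proposition}\label{convex}
Let $(W,\omega)$ be a symplectic vector space on which a finite group $\Sigma$ acts by symplectomorphisms, not necessarily linear. Let $h:W\to\R$ be a smooth $\Sigma$-invariant Lipschitz function with positive definite Hessian, which tends to $+\infty$ at infinity. Then a symplectomorphism $W\to W$ conjugates the action to a linear one. If the action and $h$ depend smoothly on parameters, so does this symplectomorphism.
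\end{proposition}
\begin{proof}
The function $h$ has a unique minimum $o$. This point is fixed by $\Sigma$, and it depends smoothly on the parameters by the implicit function theorem. Normalize $h(o)=0$ and put
\[
Z_0(x)=x-o,\qquad Z=\frac1{|\Sigma|}\sum_{\sigma\in\Sigma}\sigma_*Z_0 .
\]
Then $Z$ is invariant, is Euler-like at $o$, and satisfies $\mathcal L_Z\omega=2\omega$.

Convexity gives $Z_0h\ge h$, and also $h(x)\ge\varepsilon(|x-o|-1)$ for some $\varepsilon>0$. Since $h$ is Lipschitz, we obtain $h\le Z_0h\le C(1+h)$ for a constant $C$. As $h$ is invariant, the same inequalities hold for every $\sigma_*Z_0$. Hence
\[
h\le Zh\le C(1+h).
\]
The first inequality shows that backward trajectories exist for all time and tend to $o$. The second shows that forward trajectories exist for all time. Apply Lemma \ref{euler}, with $T_oW=W$.
\end{proof}

\section{The symplectic structure for closed orbifolds}\label{sec:closed}
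In this section $\Or$, $G$ and $\mathcal M$ are as in Theorem \ref{closed}. We recall Hitchin's circle action \cite{Hit87,Hit92} in a form that applies to orbifolds, and then use Proposition \ref{circle}.

Let $H$ be a finite group of orientation preserving automorphisms of $\Or$ that preserves $\mathcal M$. Fix an $H$-invariant hyperbolic metric on $\Or$ and lift it to $S$.

\begin{lemma}\label{hitchinaction}
There is a smooth circle action on $\mathcal M$ which commutes with $H$ and has a proper nonnegative Hamiltonian for $\omega^{\Or}$.
\end{lemma}
\begin{proof}
Let $K\subset G$ be a maximal compact subgroup and $\fg=\mathfrak k\oplus\mathfrak p$ the Cartan decomposition. A good representation $\rho$ has a unique equivariant harmonic map $\mathbb H^2\to G/K$; see \cite{Don,Cor}, and \cite[Section 3]{ALS} for orbifolds. In other words, the corresponding $\Sigma$-equivariant flat bundle on $S$ has a unique invariant reduction to $K$ for which the decomposition $D=\nabla+\psi$ of the flat connection into $\mathfrak k$- and $\mathfrak p$-parts satisfies
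\begin{equation}\label{hitchineq}
F_\nabla+\tfrac12[\psi\wedge\psi]=0,\qquad\der_\nabla\psi=0,\qquad\der_\nabla{*\psi}=0 .
\end{equation}
The linearization of the last equation with respect to the reduction is a self-adjoint elliptic operator, with quadratic form $\|\der_\nabla\eta\|^2+\|[\psi,\eta]\|^2=\|D\eta\|^2$. It is invertible on $\Sigma$-invariant sections because $H^0(\Gamma;\fg_\rho)=0$. By the implicit function theorem, $(\nabla,\psi)$ depends smoothly on $\rho$.

The equations (\ref{hitchineq}) are preserved when $\psi$ is replaced by $(\cos\theta)\psi+(\sin\theta){*\psi}$. Taking holonomy gives a path of representations of $\Gamma$, which stays in the component $\mathcal M$. By uniqueness of the harmonic reduction, this defines a smooth circle action that commutes with $H$.

Put $E=\frac1{2|\Sigma|}\int_S\langle\psi\wedge{*\psi}\rangle\ge0$. The generator $R$ of the action is the variation $*\psi$ of $D$. Since $\mathfrak k$ and $\mathfrak p$ are orthogonal, any variation $\dot\nabla+\dot\psi$ of solutions satisfies
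\[
\omega^{\Or}(R,\dot\nabla+\dot\psi)=\frac1{|\Sigma|}\int_S\langle{*\psi}\wedge\dot\psi\rangle=-\der E(\dot\nabla+\dot\psi).
\]

Finally, $E$ is a multiple of the energy of the harmonic map. By the Bochner formula \cite{ES}, a bound on $E$ bounds the Lipschitz constant of this map. After conjugation it therefore bounds the images of a finite generating set of $\Gamma$. The preimage of $\mathcal M$ in $\Hom(\Gamma,G)$ is closed, so $E$ is proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
Clearly (4) implies (2) and (3), and each of these implies (1). By Lemma \ref{hitchinaction} and Proposition \ref{circle}, (1) implies (4). Note that $H$ acts linearly in the resulting coordinates.
\end{proof}

\section{The symplectic structure for orbifolds with boundary}\label{sec:bordered}
Throughout this section $\partial\Or\ne\emptyset$. In section \ref{sec:coord} we recall the Fock-Goncharov coordinates on the covering surface $S$. In section \ref{sec:traces} we construct an invariant convex function and locate $\Hit(S,G)$ in the coordinate space. In section \ref{sec:constant} we show directly, for every $G$, that the form (\ref{omega}) has constant coefficients. Theorem \ref{bordered} follows in section \ref{sec:descent}.

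\subsection{Positive representations and their coordinates}\label{sec:coord}
Let $e_i,f_i,h_i$ be Chevalley generators of $\fg$, and put
\[
\bx_i(t)=\exp te_i,\qquad\by_i(t)=\exp tf_i,\qquad\bar s_i=\bx_i(1)\by_i(-1)\bx_i(1).
\]
The element $\bar s_i$ represents the simple reflection $s_i$. Fix a reduced word $(i_1,\dots,i_\nu)$ for the longest element of the Weyl group, and set $w=\bar s_{i_1}\cdots\bar s_{i_\nu}$. Then $w^2=1$ and $wF^\pm=F^\mp$. For $t\in\R^\nu$ put
\[
u(t)=\bx_{i_1}(e^{t_1})\cdots\bx_{i_\nu}(e^{t_\nu}).
\]
Let $U^+_{>0}=u(\R^\nu)$, and define $U^-_{>0}$ in the same way from the $\by_i$. We use the following facts.
\begin{itemize}
\item[(T1)] The map $u$ is a diffeomorphism onto an open subset of $U^+$. The set $U^\pm_{>0}$ is normalized by $A$, and is stable under left and right multiplication by its closure \cite{Lus}.
\item[(T2)] The sets $U^+_{>0}F^-$ and $U^-_{>0}F^+$ coincide. This set $\mathcal F_{>0}$ is a connected component of the set of flags transverse to both $F^+$ and $F^-$ \cite{Lus}.
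\item[(T3)] $\fg$ has a basis of $\fa$-weight vectors in which all $\ad e_i$ and $\ad f_i$ have nonnegative entries. This is Lusztig's canonical basis; see \cite{Geck}.
\item[(T4)] If $g\in U^+_{>0}U^-_{>0}$, then no generalized minor of $g$ vanishes \cite{FZ}. Equivalently, $gF$ is transverse to $F'$ for all $A$-fixed flags $F,F'$.
\end{itemize}
A tuple of flags is \emph{positive} if it lies in the $G$-orbit of a tuple
\[
(F^+,F^-,u_1F^-,u_1u_2F^-,\dots,u_1\cdots u_kF^-),\qquad u_j\in U^+_{>0}.
\]
Positivity is an open condition, and it is preserved by dihedral permutations and by passing to subtuples \cite{FG}.

Let $\mathcal P$ be the cyclically ordered set of boundary components of the universal cover $\widetilde S$. A \emph{positive framed representation} is a pair $(\rho,F)$, where $\rho:\Gamma'\to G$ is a representation and $p\mapsto F_p$ is an equivariant map $\mathcal P\to\mathcal F$ that sends cyclically ordered tuples to positive tuples. For $p\in\mathcal P$, let $z_p$ be the generator of its stabilizer in $\Gamma'$ such that $(p,q,z_pq)$ is cyclically ordered for $q\neq p$. We orient $\partial S$ and $\partial\Or$ by these generators. The other choice only replaces $\ell$ by $\ell^*$.

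Fix an ideal triangulation of $S$, that is, a system of arcs cutting $S$ into hexagons, and lift it to $\widetilde S$. We regard the hexagons as triangles with vertices in $\mathcal P$. An oriented edge $e=(p,q)$ belongs to a unique cyclically ordered triangle $(p,q,r)$. We call $(p,r)$ and $(r,q)$ the \emph{successors} of $e$, and we write $\bar e=(q,p)$.

Given a positive $(\rho,F)$, a \emph{frame} for $e$ is an element $g\in G$ such that
\[
gF^+=F_p,\qquad gF^-=F_q,\qquad g^{-1}F_r\in\mathcal F_{>0}.
\]
The frames for $e$ form a coset $gA$. Write $g^{-1}F_r=uF^-=vF^+$ with $u\in U^+_{>0}$ and $v\in U^-_{>0}$. By the positivity of quadruples,
\begin{equation}\label{frames}
gu,\ gv,\ gw\quad\text{are frames for}\quad(p,r),\ (r,q),\ (q,p)\quad\text{respectively.}
\end{equation}

Mark one vertex in each triangle, $\Gamma'$-equivariantly. Let $V_0\subset\R^\nu$ be the subspace on which $t_k=0$ whenever the letter $i_k$ occurs for the first time in position $k$. If $T=(p,q,r)$ has marked vertex $p$, then $(p,q)$ has a unique frame $g_T$ for which $u=u(t_T)$ with $t_T\in V_0$. The three sides of $T$ receive the frames
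\begin{equation}\label{preferred}
g_{(p,q)}=g_T,\qquad g_{(q,r)}=g_Tvw,\qquad g_{(r,p)}=g_Tuw .
\end{equation}
In this way each oriented edge $e$ has a preferred frame $g_e$. Define $a_e\in\fa$ by
\begin{equation}\label{shear}
g_{\bar e}=g_e\exp(a_e)w .
\end{equation}
Then $a_{\bar e}=a_e^*$. After orienting the edges of $S$, the family $(t_T,a_e)$ is a point of the vector space
\[
V=V_0^{\{\text{triangles of }S\}}\oplus\fa^{\{\text{edges of }S\}}.
\]

\begin{theorem}[Fock-Goncharov {\cite[Theorem 1.13 and Section 6]{FG}}]\label{FGthm}
An equivariant map $\mathcal P\to\mathcal F$ is positive as soon as it is positive on the four vertices of every two adjacent triangles. The coordinates $(t_T,a_e)$ give a bijection from the set of conjugacy classes of positive framed representations onto $V$.
\end{theorem}

For $x\in V$, let $(\rho_x,F_x)$ be the representative with $g_{T_0}=1$ for a fixed triangle $T_0$. By (\ref{preferred}) and (\ref{shear}), this representative and all its preferred frames depend smoothly on $x$. Put $\tau_\gamma(x)=\Tr\Ad\rho_x(\gamma)$.

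\begin{theorem}[Ishibashi-Oya {\cite[Corollary 2]{IO}}]\label{IOthm}
For every $\gamma\in\Gamma'$, the function $\tau_\gamma$ is a finite sum $\sum c_\mu e^{\mu}$ with $\mu\in V^*$ and $c_\mu>0$.
\end{theorem}

The statement in \cite{IO} is that the trace of the holonomy of a loop, in any finite dimensional representation of the adjoint group, is a Laurent polynomial with nonnegative coefficients in the Goncharov-Shen coordinates of any decorated triangulation. A decoration consists of a marked vertex and a reduced word for each triangle. These coordinates are Laurent monomials in the Lusztig parameters $e^{t_k}$ and the simple roots of the elements $\exp a_e$; see \cite[Section 4]{IO}. So their logarithms are linear functions on $V$, and we get the form stated above. For $\PGL_n(\R)$ the result goes back to \cite[Theorem 9.3 and Corollary 9.2]{FG}.

\subsection{Trace functions}\label{sec:traces}

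\begin{lemma}\label{tracesproper}
Let $(x_k)$ be a sequence in $V$ such that $(\tau_\gamma(x_k))_k$ is bounded for each $\gamma\in\Gamma'$. Then $(x_k)$ has a convergent subsequence.
\end{lemma}
\begin{proof}
Let $\widetilde{\mathcal D}$ be the directed graph whose nodes are the oriented edges in $\widetilde S$, with an arrow from each node to its two successors. If $e_1,e_2,e_3$ are the cyclically oriented sides of a triangle, the arrows crossing it are the $e_i\to\bar e_j$ with $i\ne j$. They connect all six oriented sides, so $\widetilde{\mathcal D}$ is connected as an undirected graph. Each node has two incoming and two outgoing arrows. Therefore the finite graph $\mathcal D=\widetilde{\mathcal D}/\Gamma'$ has a closed directed path which runs once through every arrow.

For each $k$, choose equivariantly a frame $g'_e$ for every $e$. We omit the index $k$, and ``bounded'' means bounded in $k$. By (\ref{frames}), an arrow $\epsilon:e\to e'$ has a transition
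\[
(g'_e)^{-1}g'_{e'}=u_\epsilon\exp c_\epsilon,\qquad u_\epsilon\in U^+_{>0}\cup U^-_{>0},\quad c_\epsilon\in\fa .
\]
The product of the transitions along a closed directed path in $\mathcal D$ is conjugate to $\rho(\gamma)$, for a $\gamma$ that depends only on the path. Factor each $u_\epsilon$ into $\nu$ elements $\bx_i(s)$ or $\by_i(s)$ with $s>0$. By (T3), replacing some of these parameters $s$ by $0$ cannot increase the trace of the product in the adjoint representation.

First replace all of them by $0$. If $c$ is the sum of the $c_\epsilon$ along the closed path, we find that $e^{\alpha(c)}\le\tau_\gamma$ for every root $\alpha$. So $c$ is bounded. Choose a spanning tree of $\mathcal D$ directed away from a base node, and rescale the frames by elements of $A$ so that $c_\epsilon=0$ on the tree. For an arbitrary arrow $\epsilon:e\to e'$, fix a directed path from $e'$ back to the base node. It closes up both the tree path to $e'$ and the tree path to $e$ followed by $\epsilon$. The sums along these two closed paths differ by $c_\epsilon$. Hence all the $c_\epsilon$ are bounded.

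Next let $m_i^+$ and $m_i^-$ be the largest parameters of a factor $\bx_i$ and of a factor $\by_i$, among all the $u_\epsilon$. Take the closed path through every arrow and keep only these two parameters. Entrywise we have $\Ad\bx_i(s)\ge s\ad e_i$ and $\Ad\by_i(s)\ge s\ad f_i$. Since the $c_\epsilon$ are bounded, there is a constant $\delta>0$ such that
\[
\tau_\gamma\ge\delta\,m_i^+m_i^-\Tr(\ad e_i\ad f_i).
\]
The last trace is positive, so $m_i^+m_i^-$ is bounded. Multiply all frames on the right by the element of $A$ that makes $m_i^+=1$ for every $i$. This changes neither $c_\epsilon$ nor $m_i^+m_i^-$. Now all transitions are bounded in $G$.

Conjugate so that one frame is the identity. As $\widetilde{\mathcal D}$ is connected, every $g'_e$ converges along a subsequence. So all flags converge, and the limit flags at the two ends of any edge are transverse. For $e=(p,q)$ in the triangle $(p,q,r)$, the limit of $(g'_e)^{-1}F_r$ is thus transverse to $F^\pm$, and by (T2) it lies in $\mathcal F_{>0}$. It follows that $t_T$, the preferred frames and $a_e$ all converge.
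\end{proof}

The group $\Sigma$ acts on the conjugacy classes of $\Gamma'$. It also acts smoothly on $V$, because $\Gamma$ acts on $\mathcal P$ preserving the cyclic order. The functions $\tau_\gamma$ are permuted accordingly.

\begin{proposition}\label{function}
There is a smooth $\Sigma$-invariant Lipschitz function $h:V\to\R$ with positive definite Hessian, which tends to $+\infty$ at infinity.
\end{proposition}
\begin{proof}
Let $\dot x\in V$ be a unit vector. By Lemma \ref{tracesproper}, some $\tau_\gamma$ is unbounded on the sequence $k\dot x$. By Theorem \ref{IOthm}, it has an exponent $\mu$ with $\mu(\dot x)>0$. By compactness of the sphere, a finite set $\mathcal C$ of conjugacy classes suffices for all $\dot x$. Enlarge $\mathcal C$ so that it is $\Sigma$-invariant, and put
\[
h=\log\sum_{\gamma\in\mathcal C}\tau_\gamma=\log\sum_\mu c_\mu e^\mu .
\]
Then $h(x)\ge\varepsilon|x|-C$ for some $\varepsilon>0$ and $C$. The first and second derivatives of $h$ at $x$ in the direction $\dot x$ are the mean and the variance of the numbers $\mu(\dot x)$, for the probability weights $c_\mu e^{\mu(x)-h(x)}$. The mean is uniformly bounded. The variance is positive because the numbers $\mu(\dot x)$ take both signs.
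\end{proof}

Let $p\in\mathcal P$ and let $g$ be a frame for an edge $(p,q)$. The edge $(p,z_pq)$ is reached from $(p,q)$ by repeatedly taking the first successor, and $(z_q^{-1}p,q)$ by repeatedly taking the second. So (\ref{frames}) gives
\begin{equation}\label{peripheral}
g^{-1}\rho_x(z_p)g\in U^+_{>0}A,\qquad g^{-1}\rho_x(z_q)^{-1}g\in U^-_{>0}A .
\end{equation}
Put $L_p(x)=\pi(g^{-1}\rho_x(z_p)g)$. This depends only on the component of $\partial S$ below $p$. If $S$ has $b'$ boundary components, we obtain a map $L:V\to\fa^{b'}$. Observe that $L_p(x)\in\fa^+$ if and only if $\rho_x(z_p)$ is hyperbolic with attracting flag $F_{x,p}$. In that case $L_p(x)=\ell(\rho_x(z_p))$. Let $V^+=L^{-1}((\fa^+)^{b'})$.

The map $L$ is linear. This is known \cite{FG}, and it also follows from Lemma \ref{linked} below, whose proof uses only section \ref{sec:coord}. In particular $V^+$ is convex.

\begin{proposition}\label{identify}
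For $x\in V^+$ the representation $\rho_x$ is good, and $x\mapsto[\rho_x]$ is a diffeomorphism $V^+\to\Hit(S,G)$. The map $L$ is surjective.
\end{proposition}
\begin{proof}
An element centralizing $\rho_x$ fixes all the attracting flags $F_{x,p}$. So it fixes $g_{T_0}$ and is trivial.

Denote the two elements in (\ref{peripheral}) by $\beta=u\exp a$ and $\beta'=v\exp a'$. Then $a,a'\in\fa^+$, since $F^+$ is attracting for $\beta$ and $F^-$ is repelling for $\beta'$. The limits
\[
n=\lim_{k\to\infty}\exp(-ka)\beta^k,\qquad n'=\lim_{k\to\infty}(\beta')^k\exp(-ka')
\]
are convergent infinite products of $A$-conjugates of $u$ and of $v$. By (T1), $n\in U^+_{>0}$ and $n'\in U^-_{>0}$. They satisfy $\beta=n^{-1}\exp(a)n$ and $\beta'=n'\exp(a')(n')^{-1}$. Suppose that $\beta$ and $\beta'$ fix a point $y$ of $G/Q$, with $Q$ a proper parabolic subgroup. Then $(n')^{-1}y$ and $ny$ are fixed by $A$. Lift them to $A$-fixed flags $F$ and $F'$. The flags $nn'F$ and $F'$ have the same image in $G/Q$, which contradicts (T4). Thus $\rho_x$ is good.

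Let $\mathcal R\subset\Hom(\Gamma',G)$ be the open set of representations with hyperbolic boundary holonomy. Frame each of them by the attracting flags of the $\rho(z_p)$, and let $\mathcal R^+\subset\mathcal R$ be the subset where this framing is positive. By Theorem \ref{FGthm}, $\mathcal R^+$ is open and
\begin{equation}\label{product}
G\times V^+\to\mathcal R^+,\qquad(g,x)\mapsto g\rho_xg^{-1}
\end{equation}
is a diffeomorphism. Its inverse is given by $g_{T_0}$ and the coordinates.

We show that $\mathcal R^+$ is closed in $\mathcal R$. Suppose that $g_k\rho_{x_k}g_k^{-1}\to\rho\in\mathcal R$. By Lemma \ref{tracesproper} we may assume that $x_k\to x$. Then $L_p(x)=\ell(\rho(z_p))$, so $x\in V^+$. By Lemma \ref{properconj} the $g_k$ are bounded, and hence $\rho\in\mathcal R^+$. The set $\mathcal R^+$ contains the Fuchsian representations \cite{FG}, and $V^+$ is connected. Therefore $\mathcal R^+/G=\Hit(S,G)$.

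Finally, the derivative of $L$ at $x\in V^+$ is the restriction map $H^1(S;\fg_{\rho_x})\to H^1(\partial S;\fg_{\rho_x})\cong\fa^{b'}$. Its cokernel embeds in $H^2(S,\partial S;\fg_{\rho_x})\cong H^0(S;\fg_{\rho_x})^*=0$.
\end{proof}

\subsection{The symplectic form has constant coefficients}\label{sec:constant}
The idea is to cut $S$ into cells, each of which carries a configuration of flags with no moduli. The cup product then sees only the Cartan parts of the transitions between cells, and these are linear in the coordinates. For $\PGL_n$, related computations with piecewise defined deformations appear in \cite{SZ,BK,BSZ}.

Let $T=(p,q,r)$ be a triangle with marked vertex $p$. In its hexagon draw an arc from $q$ to $r$ parallel to the edge $qr$. Subdivide this arc by points $y_1,\dots,y_{\nu-1}$, put $y_0=q$ and $y_\nu=r$, and join the new points to $p$ by disjoint arcs. This cuts $T$ into a cell $P_0$ with vertices $y_0,\dots,y_\nu$ and cells $P_k$, $1\le k\le\nu$, with vertices $p,y_{k-1},y_k$. We do this $\Gamma'$-equivariantly. A \emph{vertex} is now either a new point or an element of $\mathcal P$. Cells with a point in common have a vertex in common.

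Two smooth maps $g,g':V\to G$ are \emph{linked}, written $g\sim g'$, if $g^{-1}g'$ takes values in $B^+$ and $\pi(g^{-1}g'):V\to\fa$ is linear. This is an equivalence relation.

\begin{lemma}\label{linked}
There are smooth maps $g_P:V\to G$ for the cells $P$, and constants $c_{P,y}\in G$ for the vertices $y$ of $P$, with the following properties.
\begin{enumerate}
\item $g_{\gamma P}(x)=\rho_x(\gamma)g_P(x)$ and $c_{\gamma P,\gamma y}=c_{P,y}$ for $\gamma\in\Gamma'$.
\item For a fixed vertex $y$, all the maps $g_Pc_{P,y}$ are linked. If $y\in\mathcal P$, they are linked to $g_e$ for every edge $e$ starting at $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first work in one triangle $T$, with $t=t_T$ and $u=u(t)$, $v$ as in (\ref{preferred}). Let $u_k$ and $w_k$ be the products of the first $k$ factors of $u$ and of $w$. The sequences $(u_kF^-)_k$ and $(vw_kF^-)_k$ are galleries of type $(i_1,\dots,i_\nu)$ from $F^-$ to $uF^-=vF^+$. A gallery of reduced type is determined by its ends. Hence
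\[
\beta_k:=u_k^{-1}vw_k\in B^-,\qquad\text{and}\qquad\bx_{i_k}(e^{t_k})=\beta_{k-1}\bar s_{i_k}\beta_k^{-1}.
\]
On the other hand, a computation in $\mathrm{SL}_2$ gives
\[
\bx_i(e^t)=\by_i(e^{-t})\exp(th_i)\,\bar s_i\,\by_i(e^{-t}).
\]
By uniqueness in the Bruhat decomposition, $t_kh_{i_k}=\pi(\beta_{k-1})-s_{i_k}\pi(\beta_k)$. Since $\pi(\beta_0)=\pi(v)=0$, every $\pi(\beta_k)$ is linear in $t$. Consequently
\begin{equation}\label{key}
g_Tvw_kw\sim g_Tu_kw\qquad(0\le k\le\nu).
\end{equation}

For the cell $P_0$ put $g_{P_0}=g_Tv$ and $c_{P_0,y_k}=w_kw$. For $k\ge1$ put
\[
g_{P_k}=g_Tu_{k-1}\exp(t_kh_{i_k}/2),\quad c_{P_k,p}=1,\quad c_{P_k,y_{k-1}}=w,\quad c_{P_k,y_k}=\bx_{i_k}(1)w .
\]
Note that $g_{P_k}\bx_{i_k}(1)=g_Tu_k\exp(t_kh_{i_k}/2)$. Together with (\ref{key}), this shows that for the cells $P$ of $T$ we have $g_Pc_{P,p}\sim g_T$ and $g_Pc_{P,y_k}\sim g_Tu_kw$. So $T$ determines one equivalence class at each of its vertices, old or new.

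Let $e$ be a cyclically oriented side of $T$. By (\ref{preferred}) and the cases $k=0$ and $k=\nu$ of (\ref{key}), $g_e$ lies in the class at the origin of $e$, and $g_ew$ lies in the class at its end. By (\ref{shear}), $g_{\bar e}\sim g_ew$ and $g_{\bar e}w\sim g_e$. Hence adjacent triangles determine the same class at each common vertex. This proves (2), and (1) holds by construction.
\end{proof}

In particular $g_e\sim g_{z_pe}=\rho(z_p)g_e$ when $e$ starts at $p$, which is the linearity of $L_p$. Let $W=\ker L$. By Proposition \ref{identify}, the spaces $\Hit^{\BB'}(S,G)$, for $\BB'\in(\fa^+)^{b'}$, are the translates of $W$ contained in $V^+$.

\begin{proposition}\label{constant}
There is a linear symplectic form $\omega_W$ on $W$ such that $\omega^S_x=\omega_W$ for all $x\in V^+$.
\end{proposition}
\begin{proof}
Choose an equivariant smooth partition of unity $(\chi_P)$ on $\widetilde S$, with $\chi_P$ supported very close to $P$. We can arrange that cells whose supports have a common point have a common vertex, and that the support of $\chi_P$ meets $p\in\mathcal P$ only if $p$ is a vertex of $P$.

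Fix $\dot x\in W$ and let a dot denote the derivative at $x$ in this direction. Put $X_P=\dot g_Pg_P^{-1}\in\fg$ and $f=\sum_P\chi_PX_P:\widetilde S\to\fg$. By Lemma \ref{linked}(1),
\[
X_{\gamma P}=\dot\rho(\gamma)\rho(\gamma)^{-1}+\Ad_{\rho(\gamma)}X_P,\qquad f\circ\gamma=\dot\rho(\gamma)\rho(\gamma)^{-1}+\Ad_{\rho(\gamma)}f .
\]
So $\alpha=\der f$ descends to a closed $\fg_\rho$-valued form on $S$ that represents $\dot x$. Define $X'_P$, $f'$, $\alpha'$ in the same way from $\dot x'\in W$. We show that neither integral in (\ref{omega}) depends on $x$.

For a vertex $y$, take $g=g_P(x)c_{P,y}$ and put $\fb_y=\Ad_g\operatorname{Lie}(B^+)$ and $\pi_y=\der\pi\circ\Ad_g^{-1}:\fb_y\to\fa$. These do not depend on $P$. The kernel $\fu_y$ of $\pi_y$ is orthogonal to $\fb_y$, so
\begin{equation}\label{killing}
\langle X,X'\rangle=\langle\pi_yX,\pi_yX'\rangle\qquad(X,X'\in\fb_y).
\end{equation}
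Suppose that $P$ and $Q$ share the vertex $y$, and write $g_Qc_{Q,y}=g_Pc_{P,y}\beta$. Then $X_Q-X_P=\Ad_g(\dot\beta\beta^{-1})\in\fb_y$. Since $\pi(\beta)$ is linear,
\begin{equation}\label{independent}
\pi_y(X_Q-X_P)=\pi(\beta)(\dot x)\quad\text{does not depend on }x .
\end{equation}

At a given point of $\widetilde S$, let $y$ be a common vertex of the cells whose supports contain the point, and let $P$ be one of these cells. As $\sum\der\chi_Q=0$, we have there
\[
\langle\alpha\wedge\alpha'\rangle=\sum_{Q,Q'}\langle X_Q-X_P,X'_{Q'}-X'_P\rangle\,\der\chi_Q\wedge\der\chi_{Q'} .
\]
By (\ref{killing}) and (\ref{independent}), this does not depend on $x$.

Now let $p\in\mathcal P$, $z=z_p$, and let $P$ be a cell with vertex $p$. We have $\pi_p(X_{zP}-X_P)=L_p(\dot x)=0$. As $1-\Ad_{\rho(z)}$ is invertible on $\fu_p$, there is a $Y\in\fb_p$ with
\begin{equation}\label{solve}
Y-\Ad_{\rho(z)}Y=X_{zP}-X_P .
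\end{equation}
On the line $p$, the function $s=f-X_P-Y$ takes values in $\fb_p$ and satisfies $s\circ z=\Ad_{\rho(z)}s$ and $\der s=\alpha$. By (\ref{killing}), the integral of $\langle s,\alpha'\rangle$ over a fundamental interval $J\subset p$ equals
\[
\int_J\langle\pi_p(f-X_P),\der\,\pi_p(f'-X'_P)\rangle-\Big\langle\pi_pY,\int_J\der\,\pi_p(f'-X'_P)\Big\rangle .
\]
The first term does not depend on $x$, by (\ref{independent}). The integral in the second term is $\pm L_p(\dot x')=0$.

Thus $\omega^S_x$ is a constant form on $W$. It is nondegenerate because $\omega^S$ is symplectic.
\end{proof}

\subsection{Passing to the orbifold}\label{sec:descent}

\begin{proof}[Proof of Theorem \ref{bordered}]
The map $L$ is equivariant for the action of $\Sigma$ that permutes the components of $\partial S$. Let $\Lambda$ be the set of $\Sigma$-invariant points of $(\fa^+)^{b'}$. We identify $(\fa^+)^b$ with $\Lambda$ by multiplying each entry by the degree with which the corresponding boundary component of $\Or$ is covered by a component of $\partial S$. The fixed locus $\Hit(S,G)^\Sigma$ lies in $L^{-1}(\Lambda)$.

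A linear right inverse of $L$ identifies $L^{-1}(\Lambda)$ with $W\times\Lambda$. The group $\Sigma$ preserves every slice $W\times\{\BB\}$ and the form $\omega^S$ on it, and this form is $\omega_W$ by Proposition \ref{constant}. Apply Proposition \ref{convex}, with parameter $\BB$, to the function of Proposition \ref{function}. After a diffeomorphism of $W\times\Lambda$ that is symplectic on each slice, $\Sigma$ acts linearly on each slice. The fixed subspaces are symplectic, and they are the images of a smooth family of projections. So they form a symplectic vector bundle over $\Lambda$, which is trivial as $\Lambda$ is convex. We obtain a diffeomorphism
\[
\Hit(S,G)^\Sigma\cong\R^{2N}\times\Lambda
\]
over $\Lambda$ that takes $|\Sigma|^{-1}\omega^S$ to $\omega_0$ on each slice. In particular the fixed locus is connected.

It remains to show that restriction identifies $\Hit(\Or,G)$ with this fixed locus. Let $x\in V^+$ be fixed. For $\gamma\in\Gamma$ there is an element $\hat\rho_x(\gamma)\in G$ such that
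\[
\rho_x(\gamma\eta\gamma^{-1})=\hat\rho_x(\gamma)\rho_x(\eta)\hat\rho_x(\gamma)^{-1}\qquad(\eta\in\Gamma').
\]
By (\ref{product}) it is unique and depends smoothly on $x$. Hence $\hat\rho_x$ is a homomorphism, and it is the only extension of $\rho_x$ to $\Gamma$. So the fixed locus is diffeomorphic to the space of classes of representations of $\Gamma$ whose restriction lies in $\Hit(S,G)$. This space contains $\Hit(\Or,G)$.

Conversely, let $z\in\Gamma$ generate the stabilizer of $p\in\mathcal P$, with $z^k=z_p$ and $k>0$. Then $\hat\rho_x(z)$ centralizes $\rho_x(z_p)$, so it is conjugate to $m\exp(L_p(x)/k)$ with $m\in M$. The element $m$ depends continuously on $x$ and is trivial at a Fuchsian representation. By connectedness it is always trivial. Thus every $\hat\rho_x$ is joined to a Fuchsian representation through representations with hyperbolic boundary holonomy, and
\begin{equation}\label{fixed}
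\Hit(\Or,G)=\Hit(S,G)^\Sigma .
\end{equation}
Under this identification $\ell_\partial$ is the projection to $\Lambda$, and $\omega^{\Or}=|\Sigma|^{-1}\omega^S$ by (\ref{omega}).
\end{proof}

\begin{remark}
The argument also covers cusps. Let $\BB$ lie in the closure of $(\fa^+)^b$, and consider the $\Sigma$-fixed locus in the corresponding fiber of $L$. It parametrizes the positive framed representations of $\Gamma$ with boundary data $\BB$, and for $\BB=0$ the boundary holonomy is unipotent. Equation (\ref{solve}) still has a solution in $\fb_p$. Indeed, let $\beta\in U^+_{>0}\exp a$ with $a$ in the closed chamber. Then $1-\Ad_\beta$ is invertible on the ideal $\bigoplus_{\alpha(a)>0}\fg_\alpha$ of $\operatorname{Lie}(B^+)$. On the quotient, $\beta$ acts as a regular unipotent element of the centralizer of $a$. So $1-\Ad_\beta$ maps $\operatorname{Lie}(B^+)$ onto $\operatorname{Lie}(U^+)$. The proof of Proposition \ref{constant} therefore shows that $\omega^S$, defined by (\ref{omega}), equals $\omega_W$ on this fiber too. By Proposition \ref{convex}, the fixed locus is again a standard symplectic vector space.
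\end{remark}

\section{Global Darboux coordinates}\label{sec:main}
In this section we prove Theorem \ref{main}. The first part is now immediate. For the second part we follow the plan of \cite{CJK,CJ}: we split the orbifold, use coordinates on the pieces, and then correct the twist parameters.

\subsection{Linear coordinates}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $H$ be the finite group of automorphisms. If $\Or$ is closed, then Theorem \ref{closed} applies by Theorem \ref{ALS}, and we noted in its proof that $H$ acts linearly.

If $\Or$ has boundary, choose $S$ to be a regular covering of $\Or/H$, with group $\widehat\Sigma$. Then $\Sigma$ is normal in $\widehat\Sigma$ with quotient $H$. By Propositions \ref{convex}, \ref{function} and \ref{constant}, applied to $\widehat\Sigma$, the fiber of $L$ corresponding to $\BB$ is equivariantly symplectomorphic to a linear symplectic representation of $\widehat\Sigma$. By (\ref{fixed}), $\Hit^{\BB}(\Or,G)$ is its subspace of $\Sigma$-fixed vectors.
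\end{proof}

\subsection{Twist flows and splitting}
Let $\xi_1,\dots,\xi_m$ be a splitting. Its preimage is a $\Sigma$-invariant family $C$ of disjoint simple closed curves, which cuts $S$ into surfaces $S_1,\dots,S_{l'}$ of negative Euler characteristic. Let $\BB'$ be the boundary data on $S$ induced by $\BB$. Let $\triangle_S\subset\prod\Hit(S_j,G)$ be the set of tuples which have the data $\BB'$ on $\partial S$, and for which the two copies of each oriented curve of $C$ have the same value of $\ell$. Let $\ft$ be the space of maps $c\mapsto X_c\in\fa$ on the oriented curves of $C$ such that $X_{\bar c}=X_c^*$.

We use the cutting and gluing theorem of Fock-Goncharov \cite[Section 7 and Theorem 1.15]{FG}. In view of Proposition \ref{identify}, it says that restriction
\[
\Hit^{\BB'}(S,G)\to\triangle_S
\]
is a principal $\ft$-bundle. Here $X\in\ft$ twists along each $c$ by $\exp X_c$, where $A$ is identified with the identity component of the centralizer of $\rho(c)$.

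With the appropriate direction of twisting, the flow of $X$ has the Hamiltonian
\begin{equation}\label{twist}
\sum_c\langle X_c,\ell(\rho(c))\rangle ,
\end{equation}
where each curve is counted with one orientation. This is Goldman's theorem \cite{Gol86}, and the boundary of $S$ plays no role in it. Indeed, the twist along $c$ is represented by $X_c\,\der\chi$, where $X_c$ is viewed as a flat section on a collar of $c$ and $\chi$ goes from $0$ to $1$ across the collar. Its pairing with a closed form $\alpha$ is $\pm\int_c\langle X_c,\alpha\rangle$, which up to sign is the derivative of $\langle X_c,\ell(\rho(c))\rangle$ along $\alpha$.

Let $\triangle\subset\prod_{j=1}^l\Hit(\Or_j,G)$ be the subset defined by three conditions: the data on $\partial\Or$ are $\BB$; the two copies of each closed curve $\xi_i$ have the same value $\ell_i$; and $\ell_i=\ell_i^*$ for each full 1-suborbifold $\xi_i$.

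\begin{lemma}\label{splitting}
Restriction $\mathcal{SP}:\Hit^{\BB}(\Or,G)\to\triangle$ is a trivial principal bundle for a Hamiltonian action of $\bigoplus\fa_i$ by twists, in which $(X_i)$ has the Hamiltonian $\sum\langle X_i,\ell_i\rangle$. On each level set of $(\ell_1,\dots,\ell_m)$ we have
\[
\omega^{\Or}=\mathcal{SP}^*(\omega^{\Or_1}\oplus\cdots\oplus\omega^{\Or_l}).
\]
\end{lemma}
\begin{proof}
The oriented curves over a closed curve $\xi_i$ form two $\Sigma$-orbits, which are exchanged by reversing the orientation. Those over a full 1-suborbifold form a single orbit, since an involution reverses each of them and exchanges its sides. Hence $\ft^\Sigma=\bigoplus\fa_i$. In the same way, (\ref{fixed}) applied to the pieces gives $\triangle_S^\Sigma=\triangle$. By Theorem \ref{ALS} or (\ref{fixed}), the fixed locus in the total space is $\Hit^{\BB}(\Or,G)$.

The group $\Sigma$ preserves $\omega^S$ and permutes the Hamiltonians (\ref{twist}) according to its action on $\ft$. So it acts by affine maps on the fiber over each point of $\triangle$. Take a smooth section of the bundle over $\triangle$, and replace each value by the barycenter of its $\Sigma$-orbit. This is a smooth section of $\mathcal{SP}$, and the fixed points in each fiber form one orbit of $\ft^\Sigma$. On the fixed locus, (\ref{twist}) divided by $|\Sigma|$ equals $\sum\kappa_i\langle X_i,\ell_i\rangle$ with constants $\kappa_i>0$. We rescale the action to remove these constants.

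The last assertion is \cite[Theorem 1.3]{CJ} for $\PSL_n(\R)$. In general, a tangent vector to a level set is a class that vanishes on $C\cup\partial S$. It is represented by a form that vanishes near $C\cup\partial S$. For two such forms, (\ref{omega}) is the sum of the corresponding integrals over the pieces.
\end{proof}

\subsection{Coordinates of Fenchel-Nielsen type}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Apply Theorem \ref{bordered} to each $\Or_j$. The resulting maps $\Phi$ together give a diffeomorphism
\[
(\mathbf p,\mathbf q,\ell):\triangle\to\R^{2I}\times\prod\fa_i^+,\qquad\ell=(\ell_1,\dots,\ell_m),
\]
such that $\bigoplus\omega^{\Or_j}=\sum\der\mathbf p_j\wedge\der\mathbf q_j$ on each level set of $\ell$. A trivialization of $\mathcal{SP}$ completes these functions to global coordinates $(\mathbf p,\mathbf q,\ell,\theta')$ on $\Hit^{\BB}(\Or,G)$, with $\theta'_i$ ranging over $\fa_i$. Consider the closed form
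\[
\eta=\omega^{\Or}-\sum_j\der\mathbf p_j\wedge\der\mathbf q_j-\sum_i\langle\der\ell_i\wedge\der\theta'_i\rangle .
\]
By Lemma \ref{splitting}, its contraction with every twist vector field is zero. So $\eta$ is pulled back from $\triangle$. By the same lemma, $\eta$ vanishes on the level sets of $\ell$.

Write $\eta=\der\lambda$ on the convex set $\R^{2I}\times\prod\fa_i^+$. The form $\lambda$ is closed on each slice $\R^{2I}\times\{\ell\}$. Let $\varphi(\mathbf p,\mathbf q,\ell)$ be its integral along the segment from $(0,0,\ell)$ to $(\mathbf p,\mathbf q,\ell)$. Then $\lambda-\der\varphi$ vanishes on the slices, so
\[
\lambda-\der\varphi=-\sum_i\langle k_i,\der\ell_i\rangle
\]
for smooth maps $k_i:\triangle\to\fa_i$. Hence $\eta=\sum\langle\der\ell_i\wedge\der k_i\rangle$. Put $\theta_i=\theta'_i+k_i$. This is only a change of trivialization of $\mathcal{SP}$, and
\[
\omega^{\Or}=\sum_{j=1}^I\der\mathbf p_j\wedge\der\mathbf q_j+\sum_{i=1}^m\langle\der\ell_i\wedge\der\theta_i\rangle .\qedhere
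\]
\end{proof}

\end{document}
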